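\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\ord{\operatorname{ord}}
\newcommand\dn{\lambda_{\downarrow}}
\newcommand\up{\lambda_{\uparrow}}
\newcommand\fin{\lambda_{\circ}}
\newcommand\Hd{\mathsf H}
\newcommand\Tl{\mathsf T}
\newcommand\Ot{\mathsf O}
\newcommand\End{\mathsf{end}}
\newcommand\Win{\mathcal W}
\newcommand\seed{{\vdash}}
\newcommand\second{{\triangleright}}
\newcommand\fr[1]{\langle #1\rangle}

\title{Optimal Simulation with a Loaded Die Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that no algorithm finds the fastest way to simulate one finite distribution by another. There is a single die with rational probabilities for which, given a rational distribution on seven outcomes, one can neither compute the first step of an optimal simulation nor decide whether the optimal expected number of rolls is below a fixed rational. The same holds when the target is three fair bits and the die is the input. This answers negatively, for dice, a question that Kozen asked about coins.
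\end{abstract}

\section{Introduction}

Converting one source of randomness into another is among the oldest problems in probabilistic computation; see \cite{vN51,KY76,HH97,KS22}. In its basic form, we are given a die with known distribution $\mu$ and must produce one exact sample from a distribution $\nu$, using as few rolls as possible on average.

When the source is a fair coin, Knuth and Yao \cite{KY76} solve the problem completely: an optimal procedure can be read off from the binary expansions of the target probabilities. For other sources, most work settles for less. The interval algorithm of Han and Hoshi \cite{HH97} comes within an additive constant, depending on $\mu$, of the entropy bound. Pae and Loui \cite{PL05} show that optimal trees for a biased coin cannot be constructed recursively in a model based on algebraic decision trees, but this does not exclude algorithms that exploit the arithmetic of rational inputs. Kozen \cite{K07} uses a coinduction principle to compare several procedures for simulating a coin of bias $q$ with a coin of bias $p$, and asks whether the best action on a given flip is decidable for rational $p$ and $q$. In \cite{K14} he proves a fractal lower bound that exceeds the entropy bound. To our knowledge, decidability has remained open both for coins and for general finite sources.

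In this paper we show that the general problem is undecidable, even for one fixed die and targets with seven outcomes. Thus the Knuth--Yao algorithm has no extension to arbitrary rational sources. It also follows that no sound effective proof system, coinductive or otherwise, can certify every optimal procedure. We do not settle the case in which both source and target are two-sided; we discuss it in Section~\ref{sec:coins}.

The proof stores a computation in the $\ell$-adic digits of the output probabilities, for a suitable prime $\ell$. Valuations have been applied to reachability for piecewise affine maps by Kurganskyy and Potapov \cite{KP15}, and to the undecidability of matrix mortality by Quartz et al.~\cite{QSDL26}. One step of our construction is the digit algorithm for rational bases studied by Akiyama, Frougny, and Sakarovitch \cite{AFS08}. No result from these papers is needed.

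\section{An Example}

Consider a die whose three faces have probabilities $2/7$, $2/7$, and $3/7$, and suppose we want a coin of bias $q$. The last two faces can be divided between heads and tails so that heads receives probability $d/7$, for any $d\in\{0,2,3,5\}$. This suggests the following procedure.
\begin{enumerate}\itemsep0pt
\item If $q=1$, output heads. If $q=0$, output tails.
\item Choose $d\in\{0,2,3,5\}$ with $0\le 7q-d\le 2$, and roll the die.
\item On the second or third face, halt with the output assigned to that face.
\item On the first face, start again with $(7q-d)/2$ in place of $q$.
\end{enumerate}
If $q$ never reaches $0$ or $1$, the expected number of rolls is $\sum_m(2/7)^m=7/5$, whatever choices are made. No procedure that may roll arbitrarily often can do better, since it survives $m$ rolls with probability at least $(2/7)^m$. The only way to gain is to land exactly.

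For $q$ near $1/2$, both $d=2$ and $d=3$ are allowed. If $q=25/49$, the choice $d=3$ leaves $2/7$, which takes just one more roll, for a cost of $9/7$. The choice $d=2$ leaves $11/14$, which cannot be reached in a bounded number of rolls because of the factor $2$ in its denominator. If $q=24/49$, the roles are reversed. The right action is determined by parity.

Our die works on the same principle, but has several faces on which it may be optimal to continue. Some of these raise the power of a prime $\ell$ in the current probability and others lower it, so the same $\ell$-adic digit position can be visited more than once. To land exactly, the number written on one visit must equal the number written on another times a certain multiplier. We will force the multiplier to have the form $1+CB+DB^L$, where $B$ is the base. Multiplication by such a number compares each digit with the digits at distance $1$ and $L$, which is just what is needed to check a Turing machine computation.

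\section{An Undecidability Theorem}

A \emph{die} is a distribution $\mu$ on a finite set of at least two faces, each of positive probability. A \emph{protocol} is a rooted tree, possibly infinite, in which each internal node has one child for each face and each leaf is labeled with an output. The probability of a node is the product of the probabilities of the faces leading to it. The protocol \emph{simulates} $\nu$ if the leaves with each label $o$ have total probability $\nu(o)$. Its \emph{cost} is the expected number of rolls, which is the sum of the probabilities of the internal nodes. It is \emph{bounded} if the tree is finite. Its \emph{first step} says, for each face of the first roll, whether to continue or what to output. We write $E^*(\mu,\nu)$ for the infimum of the costs of protocols simulating $\nu$.

Approximation presents no difficulty.

\begin{proposition}\label{prop:approx}
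An optimal protocol exists. For rational $\mu$ and $\nu$, the number $E^*(\mu,\nu)$ can be computed to any desired precision.
\end{proposition}

\begin{proof}
Suppose there are $K$ outputs. The interval algorithm \cite{HH97} identifies the nodes with nested subintervals of $[0,1]$, and continues only at those whose interior contains one of the $K-1$ breakpoints of the target. Its cost is at most $c_0=K/(1-\max\mu)$ for every target.

Consider trees of depth at most $d$ in which leaves at depth $d$ may be unlabeled and each label $o$ has total probability at most $\nu(o)$. There are finitely many. Let $E_d$ be their least cost. By truncation, $E_d\le E^*\le c_0$. In a minimizing tree the unlabeled leaves have total probability at most $c_0/d$. Running the interval algorithm at each of them, for the part of $\nu$ still missing, gives $E^*\le E_d+c_0^2/d$.

Finally, K\"onig's lemma gives a tree all of whose truncations are of this kind and have cost at most $E^*$. It halts with probability $1$, so it simulates $\nu$.
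\end{proof}

Our targets have the seven outputs $\Hd_1,\Tl_1,\Hd_2,\Tl_2,\Hd_3,\Tl_3,\Ot$. We call $\{\Hd_i,\Tl_i\}$ \emph{class $i$}.

\begin{theorem}\label{thm:main}
Let $K_0,K_1\subseteq\{2,3,\ldots\}$ be disjoint recursively enumerable sets. There exist a rational die $\mu$, a face $f$, and a rational number $V$ with the following property. Given $n\ge2$, one can compute a rational distribution $\nu_n$ on the seven outputs and a program for a protocol $\pi_n$ that simulates $\nu_n$ at cost $V$, such that:
\begin{enumerate}\itemsep0pt
\item[(i)] if $n\notin K_0\cup K_1$, then $E^*(\mu,\nu_n)=V$ and no optimal protocol is bounded;
\item[(ii)] if $n\in K_0\cup K_1$, then $E^*(\mu,\nu_n)<V$ and every optimal protocol is bounded;
\item[(iii)] when the first roll is $f$, every optimal protocol halts with output $\Hd_2$ if $n\in K_0$, and with output $\Tl_2$ if $n\in K_1$.
\end{enumerate}
\end{theorem}

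\begin{corollary}\label{cor:fixed}
There exist a rational die $\mu$ and a rational $V$ such that, when the input is a rational distribution $\nu$ on seven points:
\begin{enumerate}\itemsep0pt
\item[(i)] deciding whether $E^*(\mu,\nu)<V$ is $\Sigma^0_1$-complete;
\item[(ii)] it is undecidable whether some optimal protocol is bounded;
\item[(iii)] no algorithm finds the first step of an optimal protocol.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K_\beta$ be the set of $n\ge2$ such that the $n$th Turing machine halts on blank tape with output $\beta$. These two sets are recursively inseparable and their union is $\Sigma^0_1$-complete. Apply Theorem~\ref{thm:main}. The problem in (i) is in $\Sigma^0_1$ by Proposition~\ref{prop:approx}.
\end{proof}

\begin{corollary}\label{cor:fair}
The same three statements hold when $\nu$ is the uniform distribution on eight points and the input is a rational die with a certain fixed number of faces.
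\end{corollary}

Note that in Corollary~\ref{cor:fixed}(iii) the algorithm is free to break ties as it likes. Note also that the set of $n$ for which $\pi_n$ is optimal is not recursively enumerable, which gives the claim about proof systems made in the introduction. All the optimal protocols in the proof continue on at most one face of each roll, like the procedures in \cite{K07}, so the results also hold if only such protocols are admitted.

Sections~\ref{sec:die}--\ref{sec:complete} prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fair}.

\section{The Die}\label{sec:die}

\paragraph{Computations.}
Let $\Delta$ be a finite alphabet with two distinguished letters $\seed$ and $\second$. Each of the other letters may carry one of the \emph{marks} $\#,0,1$. Let $\Win$ be a set of \emph{windows} $(a,a',a'')$, where $a\in\Delta\setminus\{\seed,\second\}$, $a'\in\Delta$, and $a''\in\Delta\cup\{\bot\}$. A \emph{run} of \emph{period} $L\ge2$ is a word $a_0\cdots a_{k-1}$ with $a_0=\seed$, $a_1=\second$, and
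\[
(a_t,a_{t-1},a_{t-L})\in\Win\qquad(2\le t<k),
\]
where $a_t=\bot$ for $t<0$. The run \emph{certifies} $(n,\beta)$ if $a_{k-n}$ is marked $\#$ and $a_{k-1}$ is marked $\beta$.

\begin{lemma}\label{lem:runs}
We can choose $\Delta$ and $\Win$ so that $n\in K_\beta$ iff some run certifies $(n,\beta)$, and so that in every run at most one letter is marked $\#$ and only the last letter can be marked $0$ or $1$.
\end{lemma}

\begin{proof}
This is the usual tableau construction. Take a deterministic machine with a one-way infinite tape that starts on blank tape and enumerates $K_0$ and $K_1$. It announces that $n\in K_\beta$ by entering a special state while the $n-1$ cells to the right of the head contain $\mathtt x^{n-2}\beta$. Write its successive configurations on $L-1$ cells each, with the state attached to the scanned cell, and concatenate them with a separator before each. The symbol at position $t\ge L$ is a function of the symbol at position $t-L$ and its neighbors. We leave this function undefined when the head would move onto a separator.

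Let $a_t$ record the symbols at positions $t-1$, $t$, and $t+1$. The windows check that $a_t$ overlaps $a_{t-1}$ correctly, and that its middle symbol is the one computed from $a_{t-L}$, or is blank if $a_{t-L}=\bot$. The middle symbols of a run then spell an initial part of the computation, and every configuration is reached when $L$ is large enough. Finally, add a flag to the letters so that the windows allow one occurrence of the special state to be marked $\#$, mark the next symbol $\beta\in\{0,1\}$ with $\beta$, and allow nothing after that.
\end{proof}

\paragraph{States.}
Optimal protocols will follow paths in the graph
\[
I\ \to\ (G\rightleftarrows G')\ \to\ (P\rightleftarrows P')\ \to\ P_*\ \to\ (Q\rightleftarrows Q')\ \to\ (R\rightleftarrows R')\ \to\ R_* .
\]
Each of the four loops is entered at its unprimed state and may be left from either state. No state has an edge to itself. For uniformity, we give $R_*$ a dummy edge to a symbol $\End$, which is not a state.

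\paragraph{Constants.}
Introduce indeterminates
\[
C,\ D,\ F,\ \alpha_\#,\ \alpha_0,\ \alpha_1,\quad \gamma_{s,i}\ \ (s\text{ a state},\ 1\le i\le3),\quad e_\seed,\ e_\second,\quad e_a\ \ (a\in\Delta\setminus\{\seed,\second\}).
\]
Put $e_\bot=0$. Let $\alpha(a)$ be $\alpha_\#$, $\alpha_0$, or $\alpha_1$ according to the mark of $a$, and $0$ if $a$ is unmarked. The \emph{code} of a window $\omega=(a,a',a'')$ is
\[
x(\omega)=e_a+Ce_{a'}+De_{a''}+\alpha(a).
\]
Give the indeterminates positive integer values in the order listed, each sufficiently large compared with its predecessors. Then choose a sufficiently large odd prime $\ell$. Only finitely many polynomials are involved in the following property, so these choices ensure it.
\begin{quote}
\emph{Independence.} If a polynomial of degree at most $2$ in the indeterminates has integer coefficients of absolute value at most $|\Win|+10$, and its value is divisible by $\ell$, then it is the zero polynomial.
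\end{quote}
Next choose positive integers $\rho\equiv-1\pmod\ell$, then $A$, then $g_{s,i}\equiv\gamma_{s,i}\pmod\ell$ for all $s$ and $i$, again each sufficiently large compared with everything before it. Put $g_{\End,i}=0$. Then choose a sufficiently small rational $\Theta>0$. The size requirements are stated below under the name \emph{separation}.

We write $\ord z$ for the exponent of $\ell$ in a rational number $z$, and $z\equiv z'\pmod{\ell^k}$ for $\ord(z-z')\ge k$. For $z\in\Z[\frac1{2\ell}]$, let $\fr z$ be the unique element of $\Z[\frac1\ell]\cap[0,1)$ with $z-\fr z\in\Z[\frac12]$.

\paragraph{Rates.}
The last parameter is a large odd integer $b\equiv2\pmod\ell$. All asymptotic notation refers to $b\to\infty$, with constants depending only on the choices already made. We take $b$ large enough for the estimates below, independently of $n$. Put $\eps=2/b$ and $\eta=\sqrt\eps$. Choose $\fin,\dn,\up\in\Z[\frac1{2\ell}]$ with
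\[
\fin=\eps(1-\eta+O(\eps)),\qquad \dn=\eps(1+\eta+O(\eps)),\qquad \up=\eps(1+2\eta+O(\eps)),
\]
and such that, with $B=1/\dn$ and $w=\up\dn$,
\[
\ord B=1,\qquad \ord(w-1)=1 .
\]
This is possible because each arithmetic condition is satisfied by a dense set of reals. Every state $s$ has a \emph{rate} $\lambda_s$:
\[
\eps\ \text{ for }I,G,G';\qquad \dn\ \text{ for }P,P',R,R';\qquad \up\ \text{ for }P_*,Q,Q';\qquad \fin\ \text{ for }R_*.
\]
Observe that distinct successors of a state have distinct rates. Define
\[
V_s=\frac1{1-\lambda_s},\qquad V=V_I,\qquad v_{s,i}=\Theta V_sg_{s,i},\qquad v_{\End,i}=0 .
\]

\paragraph{Faces.}
Let $J$ be least such that $2^J\ge4b$, and let $u$ be the largest power of $2$ not exceeding $1/(1000J)$. For $\beta\in\{0,1\}$, put
\[
\varphi_\beta=A-\eps u^2\fr{(\alpha_\beta+Fe_\seed)\dn/u^2}.
\]
Each state has a list of \emph{signals} for each class:
\[
\renewcommand\arraystretch{1.25}
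\begin{array}{c|c|c|c}
 & i=1 & i=2 & i=3\\ \hline
I & \text{none} & \varphi_0,\ \varphi_1 & \text{none}\\ \hline
G,G' & \multicolumn{3}{c}{u^i(1-\eps)\ \text{ and }\ u^i(1-\eps+2^j/b),\ \text{ for each }0\le j<J}\\ \hline
P,P' & D & x(\omega)\ \ (\omega\in\Win) & 1\\
P_* & C+\dn & e_\second+(C+\dn)e_\seed & \text{none}\\
Q,Q' & \text{none} & \text{none} & \text{none}\\
R,R' & \text{none} & \rho e_a\ \ (a\in\Delta,\ a\ne\seed) & \text{none}\\
R_* & \rho & \rho e_\seed & \text{none}
\end{array}
\]
The die $\mu$ has four kinds of faces.
\begin{itemize}\itemsep0pt
\item For each signal $z$ of each state $s$ and class $i$, there is a \emph{signal face} of probability $\Theta V_sz$. The two states of a loop share their signal faces. We write $f_\beta$ for the face of $\varphi_\beta$, and put $f=f_0$.
\item For each edge $(s,s')$, including the dummy edge, and each class $i$, there is a \emph{filler} of probability $\Theta V_s(g_{s,i}-\lambda_sg_{s',i}-\Sigma_{s,i})$, where $\Sigma_{s,i}$ is the sum of the signals of $s$ for class $i$.
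\item For each pair of rates $(\lambda,\lambda')$ with $\lambda\ne\fin$, there is a \emph{small face} of probability $\lambda(1-\lambda')/(1-\lambda)$.
\item The remaining probability is carried by \emph{heavy faces}, each of probability at least $1/10$. One heavy face will do, but the proof works for any such subdivision.
\end{itemize}

Faces that are not small are \emph{large}. We arrange them in a sequence of \emph{groups}. First come the signal faces of $G$ for classes $3$, $2$, and $1$. Next come the signal faces for
\[
\{1\},\ \{C+\dn\},\ \{D\},\ \{e_\second+(C+\dn)e_\seed\},\ \{x(\omega)\}_\omega,\ \{\rho\},\ \{\rho e_\seed\},\ \{\rho e_a\}_{a\ne\seed},\ \{\varphi_0,\varphi_1\}.
\]
Then, for each $(s,i)$ in increasing order of $g_{s,i}$, comes the group of one or two fillers for class $i$ on the edges leaving $s$. The heavy faces come last. Put $\kappa=\Theta u^3/100$. Since $J=O(\log b)$, we have $\eta=o(\kappa)$.
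\begin{quote}
\emph{Separation.} The probability of each large face exceeds $10\kappa$, and exceeds ten times the total probability of all earlier groups. The faces that are not heavy have total probability at most $1/200$.
\end{quote}
For the first three groups, this holds because the $2J$ signals of $G$ for class $i$ lie between $u^i(1-\eps)$ and $5u^i$, so their sum is at most $u^{i-1}/100$. For the others it is ensured by the choice of constants. It follows that each filler for $(s,i)$ has probability between $0.9\,v_{s,i}$ and $v_{s,i}$, that $v_{s,i}<1/100$, and that $v_{s,i}$ and $v_{s',i}$ differ by a factor of at least $9$ when $s\ne s'$. Each $v_{s,i}$ is also bounded below independently of $b$.

For an edge $(s,s')$, let $\Phi_i(s,s')$ consist of its filler for class $i$ and the signal faces of $s$ for class $i$. Let $p_{ss'}=\lambda_sV_s/V_{s'}$ be the probability of the small face $(\lambda_s,\lambda_{s'})$. The definitions give
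\begin{align}
V_s&=1+p_{ss'}V_{s'},\label{eq:V}\\
v_{s,i}&=\mu(\Phi_i(s,s'))+p_{ss'}v_{s',i}.\label{eq:v}
\end{align}
For the dummy edge, \eqref{eq:v} holds with the last term read as $0$.

\paragraph{Targets.}
Put
\begin{align*}
\zeta_1&=u\,\bigl(J+1+\fr{F\dn/u}\bigr),\\
\zeta_2^\beta&=u^2\bigl(J+1+\fr{\alpha_\#\dn^n/u^2}+\fr{(\alpha_\beta+Fe_\seed)\dn/u^2}\bigr),\\
\zeta_3&=u^3\bigl(J+1+\fr{\dn^n/u^3}\bigr).
\end{align*}
The target $\nu_n$ is given by
\[
\nu_n(\Hd_1)=\Theta V\eps\zeta_1,\qquad \nu_n(\Hd_2)=\Theta V(\varphi_\beta+\eps\zeta_2^\beta),\qquad \nu_n(\Hd_3)=\Theta V\eps\zeta_3,
\]
and $\nu_n(\Tl_i)=v_{I,i}-\nu_n(\Hd_i)$, with the remaining probability on $\Ot$. The value of $\nu_n(\Hd_2)$ is the same for both values of $\beta$. All seven numbers are positive rationals computable from $n$.

\section{Standard Protocols}

Take a path in the graph that starts at $I$ and is either infinite or ends with the dummy edge. A \emph{standard protocol} along this path makes one roll for each edge $(s,s')$. On that roll, the faces of $\Phi_i(s,s')$ halt with outputs in class $i$, the small face $(\lambda_s,\lambda_{s'})$ leads to the next roll unless $s=R_*$, and all other faces halt with output $\Ot$.

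By \eqref{eq:v}, a standard protocol gives class $i$ probability $v_{I,i}$. By \eqref{eq:V}, its cost is exactly $V$ if the path is infinite. If the path is finite, the cost is less than $V$, because the last roll costs $1$ instead of $V_{R_*}$. In this section we show that no other protocol can compete.

\begin{lemma}\label{lem:rigid}
If $s$ is a state and $\Psi$ is a set of large faces with $|\mu(\Psi)-v_{s,i}|\le\kappa$, then $\Psi=\Phi_i(s,s')$ for some edge $(s,s')$.
\end{lemma}

\begin{proof}
By separation, $\Psi$ contains exactly one filler for $(s,i)$ and no face of a later group. Let $(s,s')$ be the edge of that filler and let $\Phi=\Phi_i(s,s')$. By \eqref{eq:v}, $|\mu(\Psi)-\mu(\Phi)|<2\kappa$. If $\Psi\ne\Phi$, consider the last group in which they differ. The set $\Phi$ contains all of this group or none of it, so the discrepancies within the group have the same sign. Earlier groups can cancel at most a tenth of one of them. Thus $|\mu(\Psi)-\mu(\Phi)|>9\kappa$, a contradiction.
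\end{proof}

\begin{lemma}\label{lem:snap}
Let $s$ be a state or $\End$. Suppose a protocol has cost at most $1+O(\eta)$ and gives class $i$ probability $z=v_{s,i}+O(\eta)$. Then $z=v_{s,i}+O(\eps)$. If $s\neq\End$, then all large faces halt on the first roll, and those with outputs in class $i$ form a set $\Phi_i(s,s')$.
\end{lemma}

\begin{proof}
If the protocol makes no roll, then $z\in\{0,1\}$, which forces $s=\End$ and $z=0$. Otherwise its cost is at least $1$ plus the probability of a second roll. Since $\eta=o(\kappa)$, all large faces halt. The twelve small faces have total probability $O(\eps)$, so the large faces with outputs in class $i$ have total probability $z-O(\eps)=v_{s,i}+o(\kappa)$. If $s=\End$, there are no such faces. Otherwise apply Lemma~\ref{lem:rigid} and \eqref{eq:v}.
\end{proof}

The next lemma is coinductive in form: it exhibits a property that is preserved when the protocol is unwound once. The danger is that a protocol might save a little by continuing on the wrong small face. We show that the resulting error is exposed within two rolls.

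\begin{lemma}\label{lem:step}
Let $s$ be a state, and let $\pi$ be a protocol of cost at most $V_s$ that gives class $i$ probability $v_{s,i}$. Then the faces that halt in class $i$ on the first roll form a set $\Phi_i(s,s')$. If $s=R_*$, then all faces halt. Otherwise $\pi$ continues on the small face $(\lambda_s,\lambda_{s'})$ alone, and the continuation has cost at most $V_{s'}$ and gives class $i$ probability $v_{s',i}$.
\end{lemma}

\begin{proof}
We drop the index $i$. By Lemma~\ref{lem:snap}, all large faces halt, and those in the class form a set $\Phi(s,s')$. By \eqref{eq:v}, the small faces together contribute $p_{ss'}v_{s'}$ to the class. This is less than the probability of any small face, so none of them halts in the class.

If $s=R_*$, then $V_s-1=\eps(1-\eta+O(\eps))$ is less than the probability of any small face, so all faces halt. Assume $s\neq R_*$. Then the contribution is positive, so some small face continues. Only one does, since $V_s=1+\eps(1+O(\eta))$. Call it $(\lambda,\lambda')$, let $p$ be its probability, and put $\theta=p_{ss'}/p=1+O(\eta)$. The continuation $\pi'$ has cost at most $\theta V_{s'}$ and gives the class probability $\theta v_{s'}$. It remains to show that $(\lambda,\lambda')=(\lambda_s,\lambda_{s'})$.

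Lemma~\ref{lem:snap} applied to $\pi'$ gives $\theta=1+O(\eps)$. Distinct rates differ by a relative amount of order $\eta$, so $\lambda=\lambda_s$. Therefore
\[
\theta=\frac{1-\lambda_{s'}}{1-\lambda'}=1+d\,\eps\eta+O(\eps^2)
\]
for an integer $d$ with $|d|\le3$, and $d=0$ iff $\lambda'=\lambda_{s'}$.

Suppose $d\ne0$. By Lemma~\ref{lem:snap}, the large faces in the class on the first roll of $\pi'$ form a set $\Phi(s',s'')$. The small faces of that roll must contribute
\[
p_{s's''}v_{s''}+(\theta-1)v_{s'}
\]
to the class, where the first term is absent if $s''=\End$. This number is nonzero and less than the probability of any small face, and $\pi'$ has cost at most $1+\eps(1+O(\eta))$. As before, exactly one small face continues and supplies the whole contribution. Its continuation has cost at most $1+O(\eta)$. Dividing by the probability of that face and using $\eta^2=\eps$, we find that the continuation gives the class probability
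\[
v_{s''}+\eta\,(d'v_{s''}+d\,v_{s'})+O(\eps)
\]
for an integer $d'$ with $|d'|\le3$. By Lemma~\ref{lem:snap} once more, $d'v_{s''}+d\,v_{s'}=O(\eta)$. But $s''\ne s'$, so either $v_{s''}=0$ or the two values differ by a factor of at least $9$. In either case $|d'v_{s''}+d\,v_{s'}|$ is bounded below independently of $b$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:standard}
Every protocol that simulates $\nu_n$ at cost at most $V$ is standard.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly, starting at $I$, for each of the three classes. The three paths so obtained coincide, because the continuing face determines the rate of the next state, and hence the next state.
\end{proof}

The only freedom left is to choose the path and to divide the faces of class $i$ between $\Hd_i$ and $\Tl_i$. The first roll continues with probability $\eps$, so its faces labeled $\Hd_i$ must have total probability within $\eps$ of $\nu_n(\Hd_i)$. By separation, no face of the first roll is labeled $\Hd_1$ or $\Hd_3$, and exactly one is labeled $\Hd_2$, namely $f_0$ or $f_1$. We say that a standard protocol has \emph{type $\beta$} if its first roll is of this form with $f_\beta$ labeled $\Hd_2$, and we then write $\zeta_2$ for $\zeta_2^\beta$.

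Let $s_1=G,s_2,\ldots$ be the states after $I$, and give step $m$ the \emph{weight} $W_m=\lambda_{s_1}\cdots\lambda_{s_{m-1}}$. Step $m$ is reached with probability $\eps VW_m/V_{s_m}$. Let the faces labeled $\Hd_i$ at that step have total probability $\Theta V_{s_m}h_{i,m}$. Then a standard protocol of type $\beta$ simulates $\nu_n$ iff
\begin{equation}\label{eq:target}
\sum_m h_{i,m}W_m=\zeta_i\qquad(i=1,2,3).
\end{equation}

\section{From Bounded Protocols to Computations}

\begin{proposition}\label{prop:sound}
If a bounded standard protocol of type $\beta$ simulates $\nu_n$, then $n\in K_\beta$.
\end{proposition}

\begin{proof}
We turn \eqref{eq:target} into three congruences and read a run from their digits, starting with the lowest.

\medskip\noindent\emph{The congruences.}
Fix a class $i$. Let $\sigma_m$ be $1$ if the filler at step $m$ is labeled $\Hd_i$ and $0$ otherwise, and put $\sigma_0=0$. Summation by parts lets us replace $h_{i,m}$ in \eqref{eq:target} by
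\begin{equation}\label{eq:digit}
(\sigma_m-\sigma_{m-1})\,g_{s_m,i}\ \pm\ (\text{the sum of a subset of the signals of $s_m$ for class $i$}).
\end{equation}
Indeed, when $\sigma_m=1$, the term $-\Sigma_{s_m,i}$ in the filler turns the sum of the chosen signals into minus the sum of the others.

Suppose the path spends $N$ steps in the $G$ loop, $k-1$ steps in the $P$ loop, and $j$ steps in the $Q$ loop. Put $M=\eps^NB^{-k}$. After the $G$ loop, the weights make three passes through the powers of $B$:
\[
\begin{array}{lll}
MB^t, & t=k,k-1,\ldots,1, & \text{in the $P$ loop and at $P_*$};\\[2pt]
Mw^{t-1}B^t, & t=2,3,\ldots,j+1, & \text{in the $Q$ loop};\\[2pt]
Mw^{j+1}B^t, & t=j+2,j+1,\ldots,t_*, & \text{in the $R$ loop and at $R_*$}.
\end{array}
\]
Here $t_*$ is an integer, possibly negative. Put $U=-\rho w^{j+1}$, so that $U\equiv1\pmod\ell$. The three passes contribute $MX_i$, $MZ_i$, and $-MUY_i$ to the sum, where
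\[
X_i=\sum_t x_{i,t}B^t,\qquad Z_i=\sum_t z_{i,t}B^t,\qquad Y_i=\sum_t y_{i,t}B^t .
\]
The \emph{digits} at \emph{level} $t$ are the numbers \eqref{eq:digit}, multiplied by $w^{t-1}$ in the second pass and divided by $\rho$ in the third. There is one adjustment: the terms in $\dn=B^{-1}$ in the signals of $P_*$ are moved from level $1$ to level $0$. Digits at levels that a pass does not reach are $0$.

Every digit has $\ord\ge0$ and is the sum of a \emph{filler part} and a \emph{signal part}. The filler part is either $0$ or congruent modulo $\ell$ to $\pm\gamma_{s,i}$, where $s$ is a state of the pass in question. Different passes use different states. The signal parts of $z_{i,t}$ and $y_{3,t}$ are $0$, and the only other possibilities for nonzero signal parts are
\[
\begin{array}{ll}
(x_{1,0},x_{1,1}):\ \pm(1,\,C), & (x_{2,0},x_{2,1}):\ \pm(e_\seed,\,e_\second+Ce_\seed),\\[2pt]
x_{1,t}\ (t\ge2):\ \pm D, & x_{2,t}\ (t\ge2):\ \pm\text{ a sum of codes of distinct windows},\\[2pt]
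x_{3,t}\ (t\ge2):\ \pm1, & y_{2,t}\ (t>t_*):\ \pm\text{ a sum of distinct $e_a$, $a\ne\seed$},\\[2pt]
y_{1,t_*}:\ \pm1, & y_{2,t_*}:\ \pm e_\seed.
\end{array}
\]

The terms from the $G$ loop have $\ord\ge0$, since $\ell$ does not divide $2b$. Also $\eps\equiv1\pmod\ell$. Dividing \eqref{eq:target} by $M$ therefore gives, modulo $\ell^k$,
\begin{align}
X_1+Z_1-UY_1&\equiv FB^{k-1},\label{eq:c1}\\
X_2+Z_2-UY_2&\equiv \alpha_\#\,\eps^{-N}B^{k-n}+(\alpha_\beta+Fe_\seed)B^{k-1},\notag\\
X_3+Z_3-UY_3&\equiv \eps^{-N}B^{k-n}.\label{eq:c3}
\end{align}
Eliminating $\eps^{-N}$ from the last two, we obtain
\begin{equation}\label{eq:c2}
(X_2-\alpha_\#X_3)+(Z_2-\alpha_\#Z_3)-U(Y_2-\alpha_\#Y_3)\equiv(\alpha_\beta+Fe_\seed)B^{k-1}.
\end{equation}

\medskip\noindent\emph{The lowest level.}
The right side of \eqref{eq:c1} is nonzero modulo $\ell^k$. Hence there is a lowest level $t<k$ at which a digit of class $1$ has a nonzero part. Modulo $\ell$, the sum $x_{1,t}+z_{1,t}-y_{1,t}$ is $0$ if $t<k-1$ and $F$ if $t=k-1$. By independence, the second case is impossible, the filler parts vanish, and $x_{1,t}=y_{1,t}\ne0$. The list above forces $t=t_*=0$ and $x_{1,0}=y_{1,0}=\pm1$.

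In the same way, by \eqref{eq:c2} there is a lowest level $t<k$ at which a digit of class $2$ or $3$ has a nonzero part. No digit involves $F$, so $t<k-1$. The filler parts vanish, and $x_{2,t}=y_{2,t}+\alpha_\#x_{3,t}$ as polynomials. If $t\ne0$, then a nonzero $x_{2,t}$ would involve $C$, while the right side does not. Then $x_{2,t}=0$, and so $y_{2,t}=x_{3,t}=0$, contrary to the choice of $t$. Thus $t=0$ and $x_{2,0}=y_{2,0}=\pm e_\seed$.

We may negate all digits of class $1$, or all digits of classes $2$ and $3$. This preserves their form and changes only the signs of the right sides of \eqref{eq:c1}--\eqref{eq:c2}. So assume $x_{1,0}=y_{1,0}=1$ and $x_{2,0}=y_{2,0}=e_\seed$, and put $a_0=\seed$.

\medskip\noindent\emph{The higher levels.}
We prove the following by induction for $t=1,\ldots,k-1$.
\begin{enumerate}
\item[(a)] All filler parts at level $t$ vanish, and as polynomials,
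\begin{equation}\label{eq:level}
x_{2,t}=\sum_{r=0}^t x_{1,r}\,y_{2,t-r}+\alpha_\#x_{3,t}+\tau_t,
\end{equation}
where $\tau_t=0$ for $t<k-1$ and $\tau_{k-1}=\pm\alpha_\beta$.
\item[(b)] We have $y_{2,t}=e_{a_t}$ for a letter $a_t$. For some $L\ge2$, the word $a_0\cdots a_t$ is a run of period $L$, and $x_{1,0},\ldots,x_{1,t}$ are the first $t+1$ coefficients of $1+CB+DB^L$ as a polynomial in $B$.
\end{enumerate}
Note that (a) also holds at level $0$. Assume the claims below level $t$. Then $Y_1\equiv1+y_{1,t}B^t$ and $Z_1\equiv z_{1,t}B^t$ modulo $\ell^{t+1}$, so \eqref{eq:c1} gives
\[
U\equiv\sum_{r<t}x_{1,r}B^r+(x_{1,t}+z_{1,t}-y_{1,t}-F_t)B^t\pmod{\ell^{t+1}},
\]
where $F_t=0$ for $t<k-1$ and $F_{k-1}=\pm F$. Substitute this into \eqref{eq:c2}. By \eqref{eq:level}, the coefficients of the lower powers of $B$ cancel exactly, so there is no carry. The coefficient of $B^t$ is
\[
(x_{2,t}+z_{2,t}-y_{2,t})-\alpha_\#(x_{3,t}+z_{3,t}-y_{3,t})-\sum_{r=1}^{t-1}x_{1,r}y_{2,t-r}-(x_{1,t}+z_{1,t}-y_{1,t}-F_t)e_\seed .
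\]
Modulo $\ell$, it must be $0$ if $t<k-1$ and $\pm(\alpha_\beta+Fe_\seed)$ if $t=k-1$. By (b), the sum over $r$ has at most two nonzero terms, so independence applies. Nonzero filler parts would contribute monomials $\gamma_{s,2}$, $\alpha_\#\gamma_{s,3}$, or $\gamma_{s,1}e_\seed$, none of which can occur twice. Hence they vanish. The terms not involving $F$ now give \eqref{eq:level}, which proves (a).

For $t=1$ we have $x_{1,1}=C$, $x_{2,1}=e_\second+Ce_\seed$, and $x_{3,1}=0$. So \eqref{eq:level} gives $y_{2,1}=e_\second$, which proves (b), and $\tau_1=0$, which shows that $k\ge3$.

For $t\ge2$, the only term involving $C$ on the right of \eqref{eq:level} is $Ce_{a_{t-1}}$. Every code has exactly one such term. Therefore $x_{2,t}$ is the code of a single window $(a_t,a_{t-1},a'')$, taken with positive sign, and $y_{2,t}=e_{a_t}$. Now compare the terms involving $D$, using the period $L$ from the previous level. If $L<t$, they give
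\[
De_{a''}=De_{a_{t-L}}+x_{1,t}e_\seed .
\]
Since $a_{t-L}\ne\seed$, we get $x_{1,t}=0$ and $a''=a_{t-L}$. If $L\ge t$, then the earlier levels are consistent with every period $L\geq t$, and $De_{a''}=x_{1,t}e_\seed$. Either $x_{1,t}=0$ and $a''=\bot$, in which case we take $L>t$, or $x_{1,t}=D$ and $a''=\seed$, in which case we take $L=t$. This proves (b).

\medskip\noindent\emph{The marks.}
We have obtained a run $a_0\cdots a_{k-1}$. The remaining terms of \eqref{eq:level} say that $\alpha(a_t)=\alpha_\#x_{3,t}+\tau_t$. Thus $a_{k-1}$ is marked $\beta$, and $x_{3,t}$ is $1$ if $a_t$ is marked $\#$ and $0$ otherwise. Since $Z_3\equiv Y_3\equiv0\pmod{\ell^k}$, the congruence \eqref{eq:c3} shows that the lowest nonzero digit of $X_3$ is at level $k-n$. So the run certifies $(n,\beta)$, and $n\in K_\beta$ by Lemma~\ref{lem:runs}.
\end{proof}

\section{From Computations to Bounded Protocols}\label{sec:complete}

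For the converse, we must satisfy \eqref{eq:target} exactly, and congruences do not suffice. This is the purpose of the $G$ loop. Its signals for class $i$ come in $J$ pairs. By giving $\Hd_i$ one face from each pair, we can obtain
\begin{equation}\label{eq:G}
h_{i,m}=u^i\bigl(J(1-\eps)+r/b\bigr)
\end{equation}
for any integer $r$ with $0\le r<4b$. In this section, every face of class $i$ not explicitly given to $\Hd_i$ is labeled $\Tl_i$.

\begin{proposition}\label{prop:complete}
If $n\in K_\beta$, then some bounded standard protocol of type $\beta$ simulates $\nu_n$.
\end{proposition}

\begin{proof}
Let $a_0\cdots a_{k-1}$ be a run of period $L$ certifying $(n,\beta)$. The first two letters are unmarked, so $k-n\ge2$. We use the notation of the previous proof, with this $k$, with $t_*=0$, and with $j\ge k$ and $N$ still to be chosen. Label the faces of the three passes as follows.
\begin{itemize}\itemsep0pt
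\item Give $\Hd_1$ its signals at $P_*$ and $R_*$, and the signal $D$ at level $L$ if $L<k$.
\item Give $\Hd_2$ its signals at $P_*$ and $R_*$, the code of $(a_t,a_{t-1},a_{t-L})$ at level $t$ of the first pass for $2\le t<k$, and the signal $\rho e_{a_t}$ at level $t$ of the third pass for $1\le t<k$.
\item Give $\Hd_3$ the signal $1$ at level $k-n$.
\end{itemize}
Then $Z_i=0$, $Y_1=1$, $Y_3=0$, and $X_3=B^{k-n}$. The run has exactly two marked letters, so modulo $\ell^k$,
\[
X_1\equiv1+CB+DB^L,\qquad X_2-X_1Y_2\equiv\alpha_\#B^{k-n}+\alpha_\beta B^{k-1}.
\]
Since $\ell$ is odd and $\ord(w-1)=1$, the powers of $w$ run periodically through all residues modulo $\ell^k$ that are congruent to $1$ modulo $\ell$. We can therefore choose $j\ge k$ with
\[
U=-\rho w^{j+1}\equiv X_1-FB^{k-1}\pmod{\ell^k}.
\]
The three passes contribute $\eps^NS_i$ to \eqref{eq:target}, where $S_i=B^{-k}(X_i-UY_i)$ does not depend on $N$. Up to terms with $\ord\ge0$, the numbers $S_1,S_2,S_3$ are
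\[
F\dn,\qquad \alpha_\#\dn^n+(\alpha_\beta+Fe_\seed)\dn,\qquad \dn^n,
\]
and the same is true of $\zeta_1,\zeta_2,\zeta_3$. Moreover, $S_i$ is a sum of products of signals and rates lying in $\Z[\frac1{2\ell}]$, and $\zeta_i\in\Z[\frac1{2\ell}]$. Hence $\zeta_i-S_i\in\Z[\frac12]$.

It remains to label the $G$ loop. Fix $i$, and put $\xi=\zeta_i/u^i-J$ and $\xi'=S_i/u^i-J$. Then $1\le\xi<3$, $\ell^n\xi\in\Z$, and $\xi-\xi'\in\Z[\frac12]$. By \eqref{eq:G}, we need integers $0\le r_m<4b$ with
\begin{equation}\label{eq:expand}
\xi=\sum_{m=0}^{N-1}\eps^m\,\frac{r_m}b+\eps^N\xi'.
\end{equation}
After multiplication by $b^N$, this becomes
\[
\sum_{m=0}^{N-1}r_m2^mb^{N-1-m}=(b^N-2^N)\xi+2^N(\xi-\xi').
\]
Let $N$ be a large multiple of $\ell^n$, the same for all three classes. Since $b\equiv2\pmod\ell$, the number $b^N-2^N$ is divisible by $\ell^n$, so the right side is an integer. As $b$ is odd, we can choose $r_{N-1},\ldots,r_1\in\{0,\ldots,b-1\}$ in turn to make the two sides agree modulo $b,b^2,\ldots,b^{N-1}$. Some integer $r_0$ then makes them equal. By \eqref{eq:expand},
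\[
|r_0/b-\xi|\le\frac{\eps}{1-\eps}+\eps^N|\xi'|<1
\]
for large $N$, so $0\le r_0<4b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_n$ be the following standard protocol of type $0$, which stays in the $G$ loop forever. For each class it keeps a number $\xi\in[0,3)$, initially $\zeta_i/u^i-J$. At each step it uses $r=\lfloor b\xi\rfloor$ in \eqref{eq:G} and replaces $\xi$ by $(b\xi-r)/2$. This satisfies \eqref{eq:target}, so $\pi_n$ simulates $\nu_n$ at cost $V$.

By Proposition~\ref{prop:standard}, every optimal protocol is therefore standard. A standard protocol has cost less than $V$ if it is bounded and cost $V$ otherwise. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, some bounded standard protocol of type $\beta$ simulates $\nu_n$ iff $n\in K_\beta$. This gives (i) and (ii). Since $K_0$ and $K_1$ are disjoint, all optimal protocols have type $\beta$ when $n\in K_\beta$. On the first roll, $f=f_0$ is labeled $\Hd_2$ in type $0$ and $\Tl_2$ in type $1$, which gives (iii).
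\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
Let $\mu_n$ be the die of Corollary~\ref{cor:fixed} with its heavy probability divided among eight faces. For each output $o\ne\Ot$ there is a face of probability $1/8-\nu_n(o)$. A seventh face has probability $1/8$, and the eighth takes what remains. All eight have probability at least $1/10$, so everything proved about $\mu$ holds for $\mu_n$.

Suppose a protocol for $\mu_n$ simulates the uniform distribution at cost at most $V<1.1$. It must halt on every heavy face of the first roll. These faces receive different outputs, since any two of them have total probability greater than $1/8$. Name each of the first six outputs after its heavy face. Now replace the other two outputs by $\Ot$, and relabel all heavy faces of the first roll with $\Ot$. The result simulates $\nu_n$ with the same tree.

Conversely, take a standard protocol simulating $\nu_n$. On the first roll, give each of the first six heavy faces its own output $o$, and give the seventh a new output. The result simulates the uniform distribution with the same tree.

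Thus (i) and (ii) of Theorem~\ref{thm:main} carry over. By (iii), the first step of an optimal protocol gives $f$ the same output as the heavy face of $\Hd_2$ if $n\in K_0$, and a different output if $n\in K_1$. We conclude as in Corollary~\ref{cor:fixed}.
\end{proof}

\section{What About Coins?}\label{sec:coins}

The reader may wonder whether the die can be replaced by a coin. Our method cannot do this. If $p=a/c$ in lowest terms, then a prime dividing $c$ occurs with negative exponent in both $p$ and $1-p$, and every other prime occurs with nonnegative exponent in both. So the exponent of any prime is monotone along every branch of a protocol, and no digit position can be left and then revisited.

On the other hand, a decision procedure for the optimal cost would settle a known open problem. The following observation is elementary; compare the lower bound of \cite{K14}. We write $E^*(p,q)$ for the optimal cost of simulating bias $q$ with bias $p$.

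\begin{proposition}
Let $0<p<1$ with $p<(1-p)^2$, and let $0\le q\le1$. Then $E^*(p,q)\le1/(1-p)$ iff $q/(1-p)=\sum_{m\ge0}c_mp^m$ for some sequence $c_m\in\{0,1\}$.
\end{proposition}

\begin{proof}
If a protocol ever continues after tails, then it continues after $m$ heads followed by tails, for some $m\ge0$. Its cost is at least $1+p+\cdots+p^m+p^m(1-p)$, which exceeds $1/(1-p)$. Every other protocol has cost at most $1/(1-p)$. The biases that these other protocols simulate are exactly the numbers $(1-p)\sum_mc_mp^m$, where halting after a string of heads corresponds to a sequence that is constant from that point on. The claim follows because the optimum is attained.
\end{proof}

Deciding the condition on the right for rational $p$ and $q$ is a case of the target discounted-sum problem of Boker, Henzinger, and Otop \cite{BHO15}; see also \cite{BGRRV26}. To our knowledge it is open in this range unless $1/p$ is an integer.

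\section{Future Work}

The main problem left open is Kozen's question in its original two-sided form. Between that case and ours lie two natural ones: a coin source with an arbitrary finite target, and an arbitrary die with a coin target. We have made no attempt to minimize the number of faces, and we do not know the least number of outputs for which the problem is undecidable.

Our theorem concerns uniform algorithms. Each of our instances, taken alone, has a computable optimal protocol, namely a finite tree or $\pi_n$. It would be interesting to know whether there are rational $\mu$ and $\nu$ for which no optimal protocol is computable.

\end{document}
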